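\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathscr C}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
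\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\begin{document}
\title{Tropical refined curve counting in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicaise, Payne and Schroeter conjectured that the Block--G\"ottsche multiplicity of a plane tropical curve is the $\chi_{-y}$-genus of a certain class in the Grothendieck ring of varieties. We prove that the identity holds in the Grothendieck ring itself, in any genus and for any number of nodes, when the multiple edges of the tropical curve are of the simplest kind. We also show that this stronger identity is false in general, already for Hodge--Deligne polynomials.
\end{abstract}

\maketitle

\section{Introduction}

An enumerative invariant that comes from a moduli space can be recorded with more or less precision: as an Euler characteristic, as a $\chi_{-y}$-genus, through Hodge numbers, or as a class in the Grothendieck ring of varieties. Nicaise, Payne and Schroeter \cite{NPS} attach to a plane tropical curve an invariant of the most precise kind, and they predict its $\chi_{-y}$-genus. In this paper we study the class itself. We compute it for a family of tropical curves with arbitrarily many nodes, where it turns out to be the Block--G\"ottsche multiplicity evaluated at the class of the affine line. We then show by an example that this formula does not extend to all tropical curves.

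\subsection{The conjecture of Nicaise, Payne and Schroeter}

Let $K$ be the field of complex Puiseux series, and let $\Delta$ be a lattice polygon with $n+1$ lattice points, $g$ of them interior. Fix $0\le\delta\le g$, and fix a set $S$ of $n-\delta$ points of $(K^*)^2$ with $\trop(S)$ in general position. Let $\Gamma$ be a tropical curve of degree $\Delta$ and genus $g-\delta$ through $\trop(S)$. Its Block--G\"ottsche multiplicity \cite{BG} is
\[
N(\Gamma)=\prod_v\frac{y^{m(v)/2}-y^{-m(v)/2}}{y^{1/2}-y^{-1/2}},
\]
where $v$ runs over the trivalent vertices and $m(v)$ is twice the area of the dual triangle.

The curves with Newton polygon $\Delta$ that contain $S$ and tropicalize to $\Gamma$ form a semialgebraic set $|L|_\Gamma$. Let $\cC_\Gamma\to|L|_\Gamma$ be the family of their closures in the toric surface of $\Delta$. Write $\Vol$ for the motivic volume of Hrushovski and Kazhdan \cite{HK}, write $\LL=[\Aff^1]$, and put
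\[
\Lambda=(1-q)(1-\LL q).
\]
Following \cite{GS,NPS}, define classes $\bN_r(\Gamma)\in K_0(\Var_\CC)$ by
\[
\sum_{i\ge0}\Vol(\Hilb^i(\cC_\Gamma))\,q^i=\sum_{r\ge0}\bN_r(\Gamma)\,q^r\Lambda^{g-r-1}.
\]
The class $\bN_g(\Gamma)$ is the volume of the relative compactified Jacobian of $\cC_\Gamma$.

Conjectures 1.1 and 1.2 of \cite{NPS} state that $\chi_{-y}(\bN_\delta(\Gamma))=y^\delta N(\Gamma)$. That paper proves this for $g=1$, for $\delta\le1$, and after setting $y=1$. Since $\chi_{-y}(\LL)=y$, the natural strengthening is the identity
\begin{equation}\label{eq:M}
\bN_\delta(\Gamma)=\bigl(y^\delta N(\Gamma)\bigr)\big|_{y=\LL}\qquad\text{in }K_0(\Var_\CC).
\end{equation}
It is not a formal consequence of the conjecture. The $\chi_{-y}$-genus is constant in smooth proper families and vanishes on abelian varieties, whereas \eqref{eq:M} also asserts that a particular degeneration is of Tate type.

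\subsection{Main results}

\begin{defn}
The curve $\Gamma$ is \emph{tame} if each of its edges of weight greater than $1$ has weight $2$ and joins two trivalent vertices of multiplicity $2$. We call these the \emph{double edges}.
\end{defn}

Nothing is required of the other vertices. In particular, a curve without multiple edges is tame, however large the multiplicities of its vertices and crossings. Every curve with $\delta\le1$ is tame as well, by the list of cases in \cite[\S6]{NPS}.

\begin{thm}\label{thm:tame}
Let $g$ and $\delta$ be arbitrary, and let $\Gamma$ be tame. Then \eqref{eq:M} holds, and $\bN_r(\Gamma)=0$ for all $r>\delta$.
\end{thm}

No localization of the Grothendieck ring is needed. Applying $\chi_{-y}$ gives the conjectures of \cite{NPS} for tame curves, including Theorems 5.1 and 6.1 of that paper.

One would like to remove the tameness hypothesis. Our second result shows that this is impossible. We write $e^{i,j}$ for the coefficients of the Hodge--Deligne polynomial.

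\begin{thm}\label{thm:counter}
There is an example with $g=\delta=3$ in which $\Gamma$ has a single multiple edge, of weight $2$ and joining vertices of multiplicities $6$ and $2$, and in which
\[
e^{4,2}(\bN_3(\Gamma))=1 .
\]
Hence $\bN_3(\Gamma)$ is not a polynomial in $\LL$, and \eqref{eq:M} fails even for Hodge--Deligne polynomials.
\end{thm}

Theorem~\ref{thm:counter} does not contradict the conjecture of \cite{NPS}, because $\chi_{-y}$ adds together Hodge numbers of different types. We make no claim about that conjecture for curves that are not tame, and we have not found the exact range in which \eqref{eq:M} holds. In the example, a point of $S$ lies over the multiple edge. We do not know whether \eqref{eq:M} can fail when this does not happen, or when $\delta=2$.

\subsection{Methods and related work}

As in \cite{NPS}, we cut $\cC_\Gamma$ along the faces of $\Gamma$. In place of initial degenerations of the universal curve, we use models of all the relative Hilbert schemes. Their smoothness rests on a lemma about conductors that goes back to Fantechi, G\"ottsche and van Straten \cite{FGS}. The contribution of a vertex is computed by describing sheaves through periodic difference operators, in the manner of van Moerbeke and Mumford \cite{vMM}, and then counting points with a twisted Frobenius.

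The closest recent work is that of Graber, Hu and Zaslow \cite{GHZ}. For curves with fixed points on the toric boundary, they decompose a mirror of the relative compactified Jacobian into products of tori and affine spaces, and they conjecture that its $\chi_{-y}$-genus is the total Block--G\"ottsche count. Proposition~\ref{prop:triangle} uses a decomposition of the same shape, and it gives the predicted value for triangles with primitive sides. Other geometric interpretations of the Block--G\"ottsche invariants, through Gromov--Witten theory and stable pairs, are given in \cite{Bou,MR}. We do not use these results.

\begin{ex}\label{ex:intro}
Theorem~\ref{thm:counter} concerns the hyperelliptic curves
\[
z+\beta z^{-1}=p_3x^3+p_2x^2+p_1x+p_0+p_{-1}x^{-1}.
\]
The curve $\Gamma$ is dual to the subdivision of their Newton polygon along the segment from $z$ to $z^{-1}$. Some members of $|L|_\Gamma$ are singular at the point of $S$ that lies over the edge of weight $2$. Their normalizations form a one-parameter family of curves of genus $2$. The limit of the Jacobians of this family involves the elliptic K3 surface $Y^2=X^3+4r^5(r-1)^3$, and the holomorphic $2$-form of this surface is responsible for $e^{4,2}$.
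\end{ex}

\section{Preliminaries}

We write $R$ for the valuation ring of $K$, $\fm$ for its maximal ideal, and $|x|=e^{-\val(x)}$. The notation $x\sim x'$ means $x/x'\in1+\fm$.

\subsection{Tropical curves through general points}\label{ss:trop}

We use the following consequences of general position; see \cite[\S4]{Mik} and \cite[\S3]{GM}. The Newton subdivision of $\Gamma$ consists of triangles and parallelograms. The latter are dual to the \emph{crossings} of $\Gamma$. The unbounded edges have weight $1$. The points of $\trop(S)$ lie in the interiors of edges, which we call \emph{marked}. If these points are removed from the parameterizing curve, each remaining component is a tree with exactly one unbounded end. We orient each tree towards its end, so that every trivalent vertex has two incoming edges and one outgoing edge.

We also count it as part of general position that no point of $\trop(S)$ is the midpoint of a double edge.

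\subsection{Motivic volumes}\label{ss:vol}

The volume is a ring morphism from the Grothendieck ring of semialgebraic sets over $K$ to $K_0(\Var_\CC)$. We need three facts from \cite[\S\S3.5--3.7]{NPS}.

\begin{enumerate}
\item[(V1)] A closed disc has volume $\LL$ and an open disc has volume $1$. Thus an open annulus has volume $1-\LL$.
\item[(V2)] Let $\cX$ be smooth over a product of $k\ge0$ schemes of the form $\Spec R[u,v]/(uv-\tau)$, with $0\ne\tau\in\fm$. Let $Y$ be a subvariety of the special fiber on which all the $u$ and $v$ vanish. Then the \emph{tube} of $Y$, which is the set of points of $\cX(R)$ reducing into $Y$, has volume $(1-\LL)^k[Y]$. Indeed, as in \cite[\S3.7]{NPS}, Hensel's lemma identifies it piecewise with the product of $k$ open annuli and a tube in a smooth $R$-scheme.
\item[(V3)] The volume of a $K$-variety of dimension $d$ is a combination of varieties of dimension at most $d$. This follows from semistable reduction.
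\end{enumerate}

For a semialgebraic set $X$ we abbreviate $e^{i,j}(\Vol X)$ to $e^{i,j}(X)$. By (V3), if $X$ is a $K$-variety of dimension at most $d$, then $e^{d,j}(X)$ depends only on the birational classes of the $d$-dimensional components of $X$. It vanishes if these are rational and $j\ne d$.

\subsection{Hilbert zeta functions}

Let $X$ be a family of curves, or of semialgebraic subsets of curves, over a base $T$. We put
\[
Z(X)=\sum_{i\ge 0}[\Hilb^i(X/T)]\,q^i ,
\]
with coefficients in the Grothendieck ring of varieties, or of semialgebraic sets, over $T$. Here $\Hilb^i(X/T)$ parameterizes subschemes of length $i$ supported in a fiber of $X$, and products are fiber products over $T$. The series $Z$ is multiplicative for disjoint unions. The $i$th Hilbert scheme of a disc is a product of $i$ discs of the same kind. So after taking volumes,
\begin{equation}\label{eq:disc}
Z(\text{open disc})=\frac1{1-q},\qquad Z(\text{open annulus})=\frac{1-\LL q}{1-q}.
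\end{equation}

Identities over a variety $T$ can be checked at each scheme-theoretic point of $T$, by spreading out. They can also be pulled back along semialgebraic maps. The next lemma is the argument of Kapranov \cite{Kap} and of \cite[Proposition~15]{GS}, arranged so that $\LL$ is not inverted.

\begin{lem}\label{lem:RR}
Let $C$ be a family of integral Gorenstein curves of arithmetic genus $h$ with a section in the smooth locus, and let $\cJ$ be its compactified Jacobian. Then
\[
\Lambda Z(C)=\sum_{r=0}^h a_r\,q^r\Lambda^{h-r},\qquad\text{with } a_0=1 \text{ and } a_h=[\cJ].
\]
In particular, $\Lambda Z(C)$ is a polynomial whose value at $q=1$ is $[\cJ]$. For $h=1$ it equals $\Lambda+[C]q$.
\end{lem}

\begin{proof}
Put $H_i=[\Hilb^i(C)]$. The fibers of the Abel--Jacobi maps are projective spaces, so Riemann--Roch and duality give
\[
H_i-\LL^{i+1-h}H_{2h-2-i}=[\PP^{i-h}][\cJ]\qquad(i\ge h-1).
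\]
Hence the coefficients $L_j=H_j-(1+\LL)H_{j-1}+\LL H_{j-2}$ of $\Lambda Z(C)$ satisfy $L_{h+k}=\LL^kL_{h-k}$ for $k\ge0$. This makes $q^{-h}\Lambda Z(C)$ a polynomial of degree at most $h$ in $q^{-1}+\LL q=\Lambda/q+1+\LL$. Its value at $q=1$ is $H_i-\LL H_{i-1}=[\cJ]$, for large $i$.
\end{proof}

\section{Curves in a single cell}\label{sec:cells}

Let $F$ be a lattice triangle or parallelogram with primitive sides. A Laurent polynomial $f$ with Newton polygon $F$ defines a curve $C_f$ in the toric surface of $F$. It avoids the torus-fixed points and meets each boundary divisor transversally in one point. The monomials at the interior lattice points of $F$ are called \emph{interior}.

\subsection{Triangles}

A triangle with primitive sides is not a Minkowski sum of smaller lattice polygons. So in this case $C_f$ is always integral.

\begin{prop}\label{prop:triangle}
Let $F$ be a triangle with primitive sides and area $m/2$. Over a field of characteristic zero, fix nonzero coefficients at the vertices of $F$, and let the interior coefficients vary in $\Aff^{(m-1)/2}$. Then the total space of the relative compactified Jacobian has class $1+\LL+\dots+\LL^{m-1}$.
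\end{prop}

\begin{proof}
In suitable coordinates
\[
f=y^m-cx^a-c'x^{a+1}+(\text{interior terms}),
\]
with $a$ and $a+1$ prime to $m$. Let $p_0$ and $p_\infty$ be the points of $C_f$ over $x=0$ and $x=\infty$. We classify pairs $(f,\cF)$, where $\cF$ is a torsion-free sheaf of rank one on $C_f$ with $\chi(\cF)=1$. Steps 1 and 2 apply to geometric points in any characteristic.

\smallskip
\emph{Step 1: difference operators.} Let $M$ be the space of sections of $\cF$ away from $p_0$ and $p_\infty$. For $0\ne e\in M$, let $\nu(e)$ be its order of vanishing at $p_0$ and $\pi(e)$ its order of pole at $p_\infty$. Then $\nu-\pi$ is bounded above. Multiplication by $x$ raises $\nu$ and $\pi$ by $m$. Multiplication by $y$ raises them by $a$ and $a+1$, respectively.

For $i\in\ZZ$, choose $e_i\in M$ with $\nu(e_i)=i$ and with $w(i):=\pi(e_i)$ as small as possible. We may take $e_{i+m}=xe_i$, so $w(i+m)=w(i)+m$. If $i<j$ and $w(i)=w(j)$, then subtracting a multiple of $e_j$ from $e_i$ contradicts minimality. Thus $w$ is a permutation of $\ZZ$, and it depends only on $\cF$. Successively removing leading terms at $p_0$ shows that the $e_i$ form a basis of $M$. On a combination of the $e_i$, the function $\nu$ is the least $i$ that occurs, and $\pi$ is the greatest $w(i)$. By Riemann--Roch, the condition $\chi(\cF)=1$ says that $w(i)-i$ has mean zero.

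Write $ye_i=\sum_jc_{ij}e_j$. The matrix is periodic, meaning that $c_{i+m,j+m}=c_{ij}$, and it is supported where
\begin{equation}\label{eq:support}
j\ge i+a\quad\text{and}\quad w(j)\le w(i)+a+1 .
\end{equation}
Let $c_i^0$ be the entry of row $i$ with $j=i+a$, and let $c_i^\infty$ be the entry with $w(j)=w(i)+a+1$. Since $y^m/x^a$ takes the value $c$ at $p_0$, and $y^m/x^{a+1}$ takes the value $c'$ at $p_\infty$, we have
\begin{equation}\label{eq:products}
\prod_{i\bmod m}c_i^0=c,\qquad\prod_{i\bmod m}c_i^\infty=c'.
\end{equation}
So the positions of all these entries satisfy \eqref{eq:support}. We call $w$ \emph{admissible} if this holds and $w(i)-i$ has mean zero. There are finitely many admissible $w$, because $w(i+a)\le w(i)+a+1$ and $a$ generates $\ZZ/m$.

Conversely, let $w$ be admissible, and take a periodic matrix satisfying \eqref{eq:support} and \eqref{eq:products}. It defines an endomorphism $y$ of a free module of rank $m$ over the Laurent polynomials in $x$. The Newton polygons at $x=0$ and $x=\infty$ show that its characteristic polynomial $f$ lies in our family. As $f$ is irreducible, the module is torsion-free of rank one on $C_f\smallsetminus\{p_0,p_\infty\}$, and $\nu$ and $\pi$ extend it to $C_f$. Two matrices give isomorphic pairs exactly when they are conjugate by an invertible periodic matrix supported where $j\ge i$ and $w(j)\le w(i)$.

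\smallskip
\emph{Step 2: a normal form.} Conjugating by a diagonal matrix, which is unique up to a scalar, we arrange that $(c_0^0,\dots,c^0_{m-1})=(c,1,\dots,1)$. Write $y=y_0+y_1+\cdots$, where $y_k$ is supported on $j=i+a+k$. Consider a unipotent change of basis $1+g_k+g_{k+1}+\cdots$, where $g_k$ is supported on $j=i+k$. It fixes $y_0,\dots,y_{k-1}$ and adds $[g_k,y_0]$ to $y_k$.

The map $g_k\mapsto[g_k,y_0]$ is injective. Indeed, a nonzero $g_k$ that commutes with $y_0$ has all its entries on $j=i+k$ nonzero. This would force $w(i+k)<w(i)$ for every $i$, which is impossible. Choose a complement $W_k$ to the image of this map in the space of possible $y_k$, and put $W=\bigoplus_{k\ge1}W_k$. Then each conjugacy class meets $y_0+W$ exactly once.

Let $t$ be the number of $i$ mod $m$ for which $c_i^\infty$ is not an entry of $y_0$. We have $t\ge1$, since otherwise $w(i+a)=w(i)+a+1$ for all $i$. These $t$ entries vanish on each $[g_k,y_0]$, because $g_k$ strictly lowers $\pi$. So they are independent linear forms on $W$. By \eqref{eq:products}, the pairs with permutation $w$ are therefore parameterized bijectively by
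\[
\Gm^{t-1}\times\Aff^{\dim W-t}.
\]
This construction is defined over the ground field and works in families. The numbers $t$ and $\dim W$ depend only on $a$, $m$ and $w$. Hence the class we want is $\Phi(\LL)$, for a polynomial $\Phi$ that depends only on $a$ and $m$.

\smallskip
\emph{Step 3: a twisted Frobenius.} Take $c=c'=1$ over $\overline\FF_p$, and let $\sigma$ be the Frobenius automorphism. By Step 2, $\Phi(p)$ is the number of isomorphism classes of pairs $(f,\cF)$ with $\sigma f=f$ and $\sigma\cF\cong\cF$. Put $\mathcal N=\cO(p_\infty-p_0)$. The group $\operatorname{Pic}^0(C_f)$ is smooth and connected. By Lang's theorem \cite{Lang}, it contains a line bundle $\mathcal M$ with $\sigma\mathcal M\cong\mathcal M\otimes\mathcal N$. Tensoring with $\mathcal M$ shows that $\Phi(p)$ is also the number of pairs with $\sigma f=f$ and $\sigma\cF\cong\cF\otimes\mathcal N$.

Now $\sigma$ does not change $w$, while tensoring with $\mathcal N$ replaces $e_i$ by $e_{i+1}$ and $w(i)$ by $w(i+1)-1$. So these pairs have $w(i)=i$. Their normal form is
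\[
ye_i=e_{i+a}+c_ie_{i+a+1},\qquad\prod_{i\bmod m}c_i=1,
\]
and the condition on them is $c_{i+1}=c_i^p$. The solutions correspond to the elements of norm $1$ in $\FF_{p^m}$. Thus $\Phi(p)=(p^m-1)/(p-1)$ for every prime $p$.
\end{proof}

\subsection{Parallelograms}

Let $F$ be a parallelogram with primitive sides and area $m$. Write $c_{00},c_{10},c_{01},c_{11}$ for the coefficients at its vertices, and put
\[
\theta=c_{00}c_{11}/(c_{10}c_{01}).
\]
We say that $f$ is \emph{split} if $\theta=1$ and its $m-1$ interior coefficients vanish. In that case $f$ is a product of two binomials. Otherwise $C_f$ is integral, of arithmetic genus $m-1$.

\begin{prop}\label{prop:cross}
Over the space of all $f$ with Newton polygon $F$, we have
\[
\Lambda^2Z(C_f)=\sum_{r=0}^ma_r\,q^r\Lambda^{m-r},
\]
where $a_m$ is $\LL^m$ times the class of the split locus.
\end{prop}

\begin{proof}
Off the split locus this is Lemma~\ref{lem:RR}. Over the split locus, $C_f$ consists of two copies of $\PP^1$ meeting transversally in a finite \'etale scheme $\Sigma$. In a coordinate $s$ on the first copy, $\Sigma$ is given by $s^m=c$. Let $C'$ be the integral curve of genus $m$ obtained from $\PP^1$ by gluing each point $s$ of $\Sigma$ to $2s$. Comparing the smooth loci and the formal neighborhoods of the nodes gives $Z(C_f)=Z(C')Z(\PP^1)$. So Lemma~\ref{lem:RR} applies again, and $a_m$ is the class of the compactified Jacobian of $C'$.

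Given a function $\lambda$ on $\Sigma$, consider the subsheaf of $\cO_{\PP^1}$ on $C'$ defined by $\phi(s)=\lambda(s)\phi(2s)$ for $s\in\Sigma$. It fails to be invertible exactly where $\lambda$ vanishes. Each torsion-free sheaf of rank one and of the appropriate degree arises from a unique $\lambda$. The functions $\lambda$ form a vector bundle of rank $m$, so $a_m=\LL^m$ on the split locus.
\end{proof}

\subsection{Transversality}

\begin{lem}\label{lem:trans}
Let $f$ be defined over $\CC$, and let $Z\subset C_f\cap\Gm^2$ be a finite subscheme, with ideal $I$ in $\Gm^2$. Let $H\subset\cO_Z$ be the span of the interior monomials and of the elements $\varphi(f)$ with $\varphi\in\Hom(I,\cO_Z)$.
\begin{enumerate}
\item If $C_f$ is integral, then $H=\cO_Z$.
\item If $f$ is split, then $H+\CC=\cO_Z$. Moreover, a first-order variation $\dot f$ of the coefficients of $f$ is congruent to $c_{00}\dot\theta$ modulo $H$.
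\end{enumerate}
\end{lem}

\begin{proof}
Write $C=C_f$, and let $\mathfrak c\subset\cO_C$ be the conductor of the normalization $\widetilde C$. We first show that $H$ contains the image of $\mathfrak c$; compare \cite{FGS}. We work in a local ring $\cO$ of the surface. Put $J=I/(f)$ and $J^*=\Hom(J,\cO_C)$. There is an exact sequence
\[
\Hom(I,\cO_Z)\xrightarrow{\ \varphi\mapsto\varphi(f)\ }\cO_Z\longrightarrow\Ext^1_{\cO}(J,\cO_Z).
\]
Since $J$ has projective dimension one, the last term is $\Ext^1_\cO(J,\cO)\otimes\cO_Z=J^*/JJ^*$, and $1$ maps to $1$. Choose $h\in J$ generating $J\cO_{\widetilde C}$. Then $\mathfrak c/h\subset J^*$, so $\mathfrak c\subset JJ^*$, as claimed.

By adjunction, $\omega_C$ is trivial on the torus and the interior monomials give a basis of $H^0(\omega_C)$. If $C$ is integral, then $H^1(\omega_{\widetilde C})\to H^1(\omega_C)$ is an isomorphism. So $H^0(\omega_C)$ surjects onto $\omega_C/\omega_{\widetilde C}\cong\cO_C/\mathfrak c$, which proves (1).

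If $f=c_{00}(1+X)(1+Y)$ is split, then $\cO_C/\mathfrak c$ is the ring of functions on $\{X=Y=-1\}$. It has a basis consisting of $1$ and the interior monomials. Setting $X=Y=-1$ in the vertex terms of $\dot f$ gives $c_{00}\dot\theta$.
\end{proof}

\section{Motivic multiplicities of tame curves}

In this section we prove Theorem~\ref{thm:tame}. Let $\Gamma$ be tame. By a \emph{block} we mean either a closed double edge, or a vertex that is not on a double edge. The cell dual to a block of the second kind is as in Section~\ref{sec:cells}. We define the genus $g_\gamma$ of a block $\gamma$ to be
\begin{itemize}
\item $(m-1)/2$ for a trivalent vertex of multiplicity $m$;
\item $m$ for a crossing dual to a parallelogram of area $m$;
\item $1$ for a double edge.
\end{itemize}
If $\Gamma$ has $c$ crossings, its first Betti number is $g-\delta+c$. This is also the number of interior vertices of the Newton subdivision. Counting the other interior lattice points of $\Delta$ gives
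\begin{equation}\label{eq:genus}
\sum_\gamma g_\gamma=\delta .
\end{equation}

\subsection{The base of the family}\label{ss:base}

Rescale the coefficients of the universal equation $f$ by powers of $t$, the variable of $K$, and normalize one vertex coefficient to be $1$. We can do this so that $f$ has tropicalization $\Gamma$ exactly when all coefficients lie in $R$ and those at the vertices of the subdivision are units \cite[\S2.2]{NPS}. Each point of $S$ imposes a linear equation over $R$, whose reduction involves exactly the lattice points of the segment dual to its edge. Let $B$ be the resulting $R$-scheme, so that $B(R)=|L|_\Gamma$, and let $B_0$ be its special fiber.

To each edge of $\Gamma$ attach the ratio of the coefficients at the two ends of the dual segment. Giving the vertex coefficients up to scaling is the same as giving these ratios, subject to the condition that their product around each cell is $1$. At a trivalent vertex, the two incoming ratios determine the outgoing one. Along either branch of a crossing $\gamma$, the outgoing ratio is the incoming one times $\theta_\gamma^{\pm1}$. By \S\ref{ss:trop}, the ratios at the marked edges and the $\theta_\gamma$ are therefore coordinates on the torus of vertex coefficients.

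Modulo $\fm$, a point on an edge of weight $1$ fixes the ratio of that edge. A point on a double edge determines the coefficient at the midpoint of the dual segment. So $B$ is smooth over $R$, and $B_0$ is a product of a torus and an affine space, with the following coordinates:
\begin{itemize}
\item $\theta_\gamma\in\Gm$, for each crossing $\gamma$;
\item the ratio $\rho_e\in\Gm$, for each marked double edge $e$;
\item the middle coefficient $c_e\in\Aff^1$, for each unmarked double edge $e$;
\item the interior coefficients of the cells.
\end{itemize}

\subsection{Cutting along the edges of weight one}

Over the interior of an edge of weight $1$, the dominant part of $f$ is linear in one monomial coordinate. By Hensel's lemma, the other coordinate identifies this part of every curve in $\cC_\Gamma$ with a fixed open annulus. For an unbounded edge we include the boundary point, and we get a fixed open disc. From now on we replace constant families of discs and annuli by their volumes, which is harmless because $\Vol$ is a ring morphism.

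Let $A_\gamma$ be the part of $\cC_\Gamma$ that tropicalizes into the block $\gamma$, and let $k_\gamma$ be the number of edges of weight $1$ that leave $\gamma$. Put
\[
L_\gamma=(1-q)^{-k_\gamma}\Lambda^{n_\gamma}Z(A_\gamma),
\]
where $n_\gamma=2$ for a crossing and $n_\gamma=1$ otherwise. We distribute the factors $(1-q)^{k_\gamma}$ over the edges. By \eqref{eq:disc}, a bounded edge of weight $1$ then contributes $\Lambda$, and an unbounded edge contributes $1$. The number of bounded edges of weight $1$ exceeds the number of blocks by $g-\delta+c-1$. Hence
\begin{equation}\label{eq:cut}
\sum_{i\ge 0}\Vol(\Hilb^i(\cC_\Gamma))\,q^i=\Lambda^{g-\delta-1}\Vol\Bigl(\prod_\gamma L_\gamma\Bigr).
\end{equation}

\subsection{Double edges}

Let $e$ be a double edge. Choose monomial coordinates $z,u$ in which $e$ is the tropicalization of $\{|z|=1,\ |\tau|\le|u|\le1\}$, and put $v=\tau/u$. Both triangles dual to the ends of $e$ have height one over the dual segment. So after rescaling, $f$ is a polynomial in $z^{\pm1},u,v$ over $\cO(B)$, with reduction
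\[
f_e(z)+c'z^iu+c''z^jv,\qquad f_e(z)=c_+z+c_e+c_-z^{-1}.
\]
Here $c_\pm,c',c''$ are units. We have $A_e=\cA_e(R)$, where $\cA_e$ is the zero scheme of $f$ in $B\times\Gm\times\{uv=\tau\}$.

\begin{lem}\label{lem:double}
We have $L_e=\Lambda+([A_e]+4)q$.
\end{lem}

\begin{proof}
The special fiber of $\cA_e$ is a flat double cover of $B_0\times\Gm$, with discriminant $f_e^2$. So over the henselization of $B\times\Gm$ along its special fiber, the relevant part of $\cA_e$ has the form $y^2=D$, with $D\equiv f_e^2$ modulo $\fm$. The zero scheme of $D$ is finite and flat of degree $4$ over the henselization of $B$. Thus $D=\epsilon z^{-2}D_e$, where $D_e\equiv(zf_e)^2$ is a quartic polynomial in $z$, and $\epsilon\equiv1$ is a square. These data are defined on \'etale neighborhoods, so they are semialgebraic.

It follows that $A_e$, together with its Hilbert schemes, is identified with the part over $|z|=1$ of the complete curve $y^2=D_e(z)$. The rest of that curve consists of four open discs. The quartic $D_e$ is never a square. If it were, $A_e$ would be two copies of the circle $|z|=1$, and $u$ would be an invertible function on each. But on one of them $u$ would reduce to $-f_e/(c'z^i)$, which has zeros. So the curve is integral of genus one, and Lemma~\ref{lem:RR} applies.
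\end{proof}

Suppose that $e$ is marked by a point $(z_s,u_s,v_s)$. Then $u_s,v_s\in\fm$, and $|u_s|\ne|v_s|$ because the point is not over the midpoint of $e$. On $B_0$, the zeros of $f_e$ are the reduction $\bar z_s$ and a second point $z'$, which we can use as a coordinate in place of $\rho_e$. We call a point of the special fiber of $\cA_e$ \emph{exceptional} if $u=v=0$ and $z=z'=\bar z_s$. Unmarked edges have no exceptional points.

Let $\alpha_e$ be the class over $B_0$ of the special fiber of $\cA_e$, with its points weighted as follows:
\[
\begin{cases}
1&\text{if }(u,v)\ne(0,0),\\
1-\LL&\text{if }u=v=0\text{ and the point is not exceptional},\\
1+\LL^2&\text{if the point is exceptional}.
\end{cases}
\]

\subsection{Passing to the special fiber}

For a block $\gamma$ that is a vertex, let $C_\gamma\to B_0$ be the family of curves defined by the terms of $f$ in the dual cell, and let $C_\gamma^\circ$ be its part in the torus. We write $\int_{B_0}$ for the map that sends a class over $B_0$ to the class of its total space.

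\begin{prop}\label{prop:special}
Choose an integer $i_\gamma\ge0$ for each block $\gamma$ that is a vertex, and choose a set $E$ of double edges. Then
\[
\Vol\Bigl(\prod_\gamma[\Hilb^{i_\gamma}(A_\gamma)]\prod_{e\in E}[A_e]\Bigr)=\int_{B_0}\prod_\gamma[\Hilb^{i_\gamma}(C^\circ_\gamma)]\prod_{e\in E}\alpha_e .
\]
\end{prop}

\begin{proof}
For each $\gamma$, translate the torus so that $\gamma$ is the origin. A subscheme $Z_\gamma$ supported in $A_\gamma$ then has a closure in $\mathbb G_{m,R}^2$ that is finite and flat over $R$. So the left side is the volume of $\cX(R)$, where $\cX$ is cut out of
\[
B\times\prod_\gamma\Hilb^{i_\gamma}(\Gm^2)\times\prod_{e\in E}\bigl(\Gm\times\{u_ev_e=\tau_e\}\bigr)
\]
by the equations $f|_{Z_\gamma}=0$ and $f(z_e,u_e,v_e)=0$. Stratify its special fiber by the set $E_1$ of edges with $u_e=v_e=0$, and by the subset $E_2\subset E_1$ of edges at which the point is exceptional. Fix a stratum $Y$, and let $\cX'$ be the scheme obtained by omitting the equations indexed by $E_2$.

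\smallskip
\emph{Step 1.} Consider tangent vectors to the special fiber of the ambient scheme that fix all the $\rho_e$, fix $(u_e,v_e)$ for $e\in E_1$, and fix $z_e$ for $e\in E_2$. We claim that along $Y$, the equations of $\cX'$ have independent differentials on these vectors.

For $e\notin E_2$, there is a direction that changes the equation indexed by $e$ and no other. If $e\notin E_1$, we vary $u_e$ or $v_e$. If $z_e$ is a simple zero of $f_e$, we vary $z_e$. In the remaining case $e$ is unmarked, and we vary $c_e$.

Moving $Z_\gamma$ and the interior coefficients of the cell of $\gamma$ changes only the equations indexed by $\gamma$. By Lemma~\ref{lem:trans}, it does so surjectively unless $\gamma$ is a split crossing. At a split crossing the cokernel has dimension at most one, and a tangent vector to $B_0$ maps to it through $\dot\theta_\gamma$. The $\theta_\gamma$ are independent coordinates, so the claim follows.

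\smallskip
\emph{Step 2.} If $E_2$ is empty, the tube of $Y$ has volume $(1-\LL)^{|E_1|}[Y]$ by Step 1 and (V2). In general, for $e\in E_2$ put $\zeta=z-z_s$. Since $f$ vanishes at the marked point, we can write
\[
f=\zeta\eta+(u-u_s)g_1+(v-v_s)g_2,
\]
where $g_1,g_2$ reduce to units and $\eta$ reduces to $c_+(z-z')/z$. Near $Y$ we can use $(\zeta,\eta)$ as coordinates in place of $(z_e,\rho_e)$. By Step 1, the tube of $Y$ in $\cX'$ is piecewise a product of a tube in a smooth scheme, an open annulus for each $e\in E_1$, and a copy of $\fm^2$ with coordinates $(\zeta,\eta)$ for each $e\in E_2$. The omitted equations are
\[
\zeta\eta=-(u-u_s)(g_1-g_2v_s/u).
\]

Divide the annulus into the parts where $|u|>|v_s|$, where $|u|<|v_s|$, and where $|u|=|v_s|$. On the first part, the right side is a unit times $u-u_s$. On the second, it is a unit times $(u-u_s)v_s/u$. On the third, $|u-u_s|$ is constant, because $|u_s|\neq|v_s|$. There the right side is a unit times a constant times $\tilde u-1$, where $\tilde u=g_1u/(g_2v_s)$.

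Now divide $\eta$ by the unit, and on the third part replace $u/v_s$ by $\tilde u$. Do this for all $e\in E_2$ at once. Since $\eta\in\fm$, the Jacobian of the substitution is triangular and invertible modulo $\fm$. So it is a semialgebraic bijection, by Hensel's lemma.

The omitted equations have now become $\zeta\eta=\omega(u)$, where $\omega$ involves no other variable and has exactly two zeros on the annulus. The set $\{(\zeta,\eta)\in\fm^2:\zeta\eta=\omega\}$ is an open annulus for $\omega\ne0$, and it has volume $1$ for $\omega=0$. So each $e\in E_2$ contributes the factor
\[
(1-\LL)\bigl((1-\LL)-2\bigr)+2=1+\LL^2. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tame}}

For a vertex $\gamma$ we have $Z(C^\circ_\gamma)=(1-q)^{k_\gamma}Z(C_\gamma)$. By Lemma~\ref{lem:double} and Proposition~\ref{prop:special},
\[
\Vol\Bigl(\prod_\gamma L_\gamma\Bigr)=\int_{B_0}\ \prod_{\gamma\text{ vertex}}\Lambda^{n_\gamma}Z(C_\gamma)\prod_{e\text{ double}}\bigl(\Lambda+(\alpha_e+4)q\bigr).
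\]
By Lemma~\ref{lem:RR} and Proposition~\ref{prop:cross}, the factor of each block $\gamma$ is homogeneous of degree $g_\gamma$ in $q$ and $\Lambda$. So \eqref{eq:genus} and \eqref{eq:cut} show that $\bN_r(\Gamma)=0$ for $r>\delta$. They also show that $\bN_\delta(\Gamma)$ is the integral of the product of the coefficients of $q^{g_\gamma}$ in this homogeneous form. We integrate over the coordinates of \S\ref{ss:base}, one block at a time.

\subsubsection*{Case 1: a trivalent vertex of multiplicity $m$} Its interior coefficients occur in no other factor. By Proposition~\ref{prop:triangle}, integrating over them gives the constant $1+\LL+\dots+\LL^{m-1}$.

\subsubsection*{Case 2: an unmarked double edge} The coordinate $c_e$ occurs in no other factor. Solving for it identifies the special fiber of $\cA_e$, over the remaining coordinates, with $\Gm\times\{uv=0\}$. So the integral of $\alpha_e+4$ over $c_e$ is
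\[
(\LL-1)\bigl(2(\LL-1)+(1-\LL)\bigr)+4\LL=(1+\LL)^2 .
\]

\subsubsection*{Case 3: a crossing of area $m$} By Proposition~\ref{prop:cross}, it contributes $\LL^m$. It also fixes $\theta_\gamma$ and the interior coefficients of its cell.

\subsubsection*{Case 4: a marked double edge} Only the coordinates $\rho_e$ now remain, and $\alpha_e$ depends only on the zero $z'\in\Gm$ of $f_e$. The special fiber of $\cA_e$ has two points over each $z\ne\bar z_s,z'$. Over each other value of $z$ it has one point, with $u=v=0$. So the integral of $\alpha_e+4$ over $z'$ is
\[
2(\LL-2)^2+2(\LL-2)(1-\LL)+(1+\LL^2)+4(\LL-1)=(1+\LL)^2 .
\]

\smallskip
In each case the result is $y^{g_\gamma}$ times the Block--G\"ottsche factors of the trivalent vertices in $\gamma$, evaluated at $y=\LL$. By \eqref{eq:genus}, the product of these results is the right side of \eqref{eq:M}. \qed

\section{A counterexample in genus 3}

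In this section we prove Theorem~\ref{thm:counter}. As in Example~\ref{ex:intro}, we consider the curves
\[
z+\beta z^{-1}=P(x),\qquad P=p_3x^3+p_2x^2+p_1x+p_0+p_{-1}x^{-1},\qquad\beta p_3p_{-1}\ne0 .
\]
Their Newton polygon $\Delta$ has primitive sides and is not a Minkowski sum of smaller lattice polygons. So they are integral, and $g=3$. Fix $\xi,\tau\in K^*$ with $0<2\val(\xi)<\val(\tau)$, and put
\[
S=\{(\xi,1),\ (x_1,x_1^3),\ (x_2,\tau/x_2)\},
\]
where $|x_1|$ is large and $|x_2|$ is small. The four valuations are at our disposal, so $\trop(S)$ can be put in general position.

Two rational tropical curves through $\trop(S)$ play a role. They are defined by $|p_3|=1$ and $|p_{-1}|=|\tau|$, together with
\begin{align*}
\Gamma&:\quad|\beta|=1,\quad|p_0|,|p_1|,|p_2|\le1;\\
\Gamma'&:\quad|\beta|=|\tau/\xi|,\quad|p_0|^2\le|\beta|,\quad|p_1|=|\xi|^{-1},\quad|p_2|^2\le|p_1|.
\end{align*}
The curve $\Gamma$ is the one described in Theorem~\ref{thm:counter}, and $(\xi,1)$ lies over its edge of weight $2$. The subdivision dual to $\Gamma'$ consists of the parallelogram with vertices $x^{-1},z,x,z^{-1}$ and the two triangles with vertices $x,x^3,z^{\pm1}$. So $\Gamma'$ is tame, and $e^{4,2}(\bN_3(\Gamma'))=0$ by Theorem~\ref{thm:tame}.

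We will compare $\bN_3(\Gamma)+\bN_3(\Gamma')$ with the volume of an algebraic family, and then compute $e^{4,2}$ for that family.

\subsection{Moving two points to the boundary}

Let $W$ be the variety of pairs $(\beta,P)$ with $P(\xi)=1+\beta$, and let $\pi=(p_3,p_{-1})\colon W\to\Gm^2$. Put $T=\pi^{-1}(1,\tau)$, and let $\cJ\to T$ be the relative compactified Jacobian. Write $\cJ_\Gamma$ and $\cJ_{\Gamma'}$ for its parts over the curves with tropicalization $\Gamma$ and $\Gamma'$.

\begin{lem}\label{lem:move}
There are $\xi$ and $\tau$, with any prescribed valuations as above, such that
\[
\bN_3(\Gamma)=\Vol(\cJ_\Gamma)\quad\text{and}\quad\bN_3(\Gamma')=\Vol(\cJ_{\Gamma'})
\]
whenever $|x_1|$ is large enough and $|x_2|$ is small enough.
\end{lem}

\begin{proof}
By resolution of singularities, the class of the compactified Jacobian over $W$ is an integer combination of smooth varieties $X$ that are proper over $W$. By generic smoothness, some point with the same valuations as $(1,\tau)$ is a regular value of $\pi$ on each $X$. After multiplying $x$, $\xi$ and $\tau$ by units, we may assume that it is $(1,\tau)$.

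The part of $X$ over the curves with tropicalization $\Gamma$ is closed and bounded, so the implicit function theorem holds there with a uniform radius. Hence there is a small polydisc $\mathbb D$ around $(1,\tau)$ over which this part is a finite disjoint union of semialgebraic pieces $X'\times\mathbb D$, with $\pi$ as the second projection.

Passing through the last two points of $S$ means that $\pi+\epsilon=(1,\tau)$, where $\epsilon$ is linear in $(\beta,P)$ and its coefficients tend to zero with $x_1^{-1}$ and $x_2$. For small $\epsilon$, all solutions lie over $\mathbb D$, and Hensel's lemma gives exactly one in each $\{x'\}\times\mathbb D$. So the solution set is in semialgebraic bijection with the one for $\epsilon=0$. The same argument applies to $\Gamma'$.
\end{proof}

\subsection{Cutting a hyperelliptic curve along a circle}

For a nonzero Laurent polynomial $D$, let $C_D$ be the double cover $y^2=D(x)$ of $\PP^1$, taken to be normal over $0$ and $\infty$. Put $L(D)=\Lambda Z(C_D)$.

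Let $D$ vary in a semialgebraic family, and suppose we are given, semialgebraically, a circle $|x|=r$ that contains no zero of $D$. Write
\[
D=D_0D_-D_+,\qquad D_0=\kappa x^k,\quad D_-=\prod_{|r_i|<r}(1-r_i/x),\quad D_+=\prod_{|r_i|>r}(1-x/r_i),
\]
where the $r_i$ are the zeros of $D$ in $K^*$. Let $1+\chi$ be the class of the double cover of the base defined by $\sqrt\kappa$. Note that $\chi^2=1$.

\begin{lem}\label{lem:factor}
If $k$ is odd, then $L(D)=L(D_0D_-)L(D_0D_+)$. If $k$ is even, then
\[
L(D)=(1-\chi q)(1-\chi\LL q)\,L(D_0D_-)L(D_0D_+).
\]
In particular, $L(D)$ vanishes at $q=1$ if $k$ is even, $\kappa$ has a semialgebraic square root, and neither $D_-$ nor $D_+$ is a square.
\end{lem}

\begin{proof}
On the disc $|x|\le r$, the function $D_+$ takes values in $1+\fm$. So it has a canonical square root on each finite subscheme of the disc. Multiplying $y$ by this root identifies the Hilbert schemes of $C_{D_0D_-}$ and $C_D$ over the disc, and also those of $C_{D_0}$ and $C_{D_0D_+}$. Arguing in the same way with $D_-$ on $|x|>r$, we get
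\[
L(D)L(D_0)=L(D_0D_-)L(D_0D_+).
\]
If $k$ is odd, then $C_{D_0}=\PP^1$. If $k$ is even, then $C_{D_0}$ is the product of $\PP^1$ with the double cover of the base. The symmetric powers of that cover have generating series $1/((1-q)(1-\chi q))$, and multiplying the cover by $\Aff^1$ replaces $q$ by $\LL q$. This gives the two formulas. In the last statement $\chi=1$, and both $L(D_0D_\pm)$ are polynomials by Lemma~\ref{lem:RR}.
\end{proof}

\subsection{Only two tropical curves contribute}

\begin{prop}\label{prop:local}
We have $\Vol(\cJ)=\Vol(\cJ_\Gamma)+\Vol(\cJ_{\Gamma'})$.
\end{prop}

\begin{proof}
The curves over $T$ are $C_D$ for $D=P^2-4\beta=(P-2c)(P+2c)$, where $c^2=\beta$. Call $j\in\{0,1,2\}$ \emph{dominant} if, on some circle, $|p_jx^j|$ exceeds $|c|$ and the absolute values of all other terms of $P$. On such a circle $k=2j$ and $\kappa\sim p_j^2$. Each of the coprime factors $P\mp2c$ has $j+1$ zeros inside the circle and $3-j$ zeros outside. By Lemma~\ref{lem:factor}, the locus where $0$ or $2$ is dominant contributes nothing.

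Suppose that no index is dominant. Then on every circle, each term of $P$ is bounded by $\max(|c|,|x|^3,|\tau/x|)$. The equation $P(\xi)=1+\beta$ now forces $|\beta|=1$. Taking $|x|=1$ shows that the tropicalization is $\Gamma$.

Suppose finally that $1$ is the only dominant index. The derivative $P'$ has two zeros inside the circle, with product $\sim-\tau/p_1$. It has two zeros outside, with product $\sim p_1/3$.

If $D_+$ is a square, then $P-2c$ and $P+2c$ have double zeros $r_1\ne r_2$ outside the circle. These are the outer zeros of $P'$. The leading coefficients of $P\mp2c$ give $r_1^2\sim r_2^2\sim p_1$, which contradicts $r_1r_2\sim p_1/3$. So $D_+$ is not a square.

If $D_-$ is a square, we get in the same way inner zeros with $r_1^2\sim r_2^2\sim\tau/p_1$ and $r_2\sim-r_1$. Then $4c=P(r_1)-P(r_2)\sim4p_1r_1$, so $|\beta|=|\tau p_1|$. Therefore the locus where $|\beta|\ne|\tau p_1|$ contributes nothing.

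On the remaining locus, $|p_0|^2\le|\beta|$ and $|p_2|^2\le|p_1|$, because $0$ and $2$ are not dominant. Consider the equation $P(\xi)-1-\beta=0$. If $|p_1\xi|<1$, then $1$ is strictly its largest term. If $|p_1\xi|>1$, then $p_1\xi$ is strictly its largest term. So $|p_1\xi|=1$, and the tropicalization is $\Gamma'$.
\end{proof}

\subsection{The algebraic family}

A curve over $T$ is singular at $(\xi,1)$ when $\beta=1$ and $P'(\xi)=0$. In that case $x(P-2)=(x-\xi)^2G$ and $x(P+2)=H$, where
\[
G=x^2+bx+\sigma,\qquad H=(x-\xi)^2G+4x,\qquad\sigma=\tau/\xi^2,
\]
and $b\in\Aff^1$ is a free parameter. The curve $C_{GH}$ is a partial normalization, integral of genus $2$. Let $\cJ'\to\Aff^1$ be its relative compactified Jacobian.

\begin{prop}\label{prop:algebraic}
We have $e^{4,2}(\cJ)=-e^{3,1}(\cJ')$.
\end{prop}

\begin{proof}
Write $P=P_0+\beta+(x-\xi)\lambda$, where $P_0=1+x^3-\xi^3+\tau/x-\tau/\xi$ and $\lambda$ is an arbitrary polynomial of degree at most $1$.

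\smallskip
\emph{Step 1: Mumford coordinates.} Each ideal of finite colength on the torus part of a curve has a unique expression $h(x)\cdot(U(x),z-V(x))$; compare \cite{Mum}. Here $h$ and $U$ are monic and prime to $x$, and $V$ is a unit modulo $U$ satisfying
\begin{equation}\label{eq:mumford}
V-P_0+\beta(V^{-1}-1)\equiv(x-\xi)\lambda\pmod U.
\end{equation}
The colength is $2\deg h+\deg U$. Let $M_i$ be the variety of solutions $(\beta,\lambda,U,V)$ with $\deg U=i$. Then
\[
\sum_i[\Hilb^i]q^i=\frac{1-q^2}{(1-q)^4(1-\LL q^2)}\sum_i[M_i]q^i .
\]
By Lemma~\ref{lem:RR}, $[\cJ]-[M_3]$ is a $\ZZ[\LL]$-linear combination of $[M_0]$, $[M_1]$ and $[M_2]$.

The pairs $(U,V)$ with $V$ a unit modulo $U$, and with prescribed degree and order at $\xi$ of $U$, have class in $\ZZ[\LL]$. This follows by induction, on stratifying all pairs by $\gcd(U,V)$. If $U(\xi)\ne0$, then \eqref{eq:mumford} prescribes $\lambda$ modulo $U$. If $U(\xi)=0$, it requires $V(\xi)\in\{1,\beta\}$ and prescribes $\lambda$ modulo $U/(x-\xi)$. So for $i\le3$ we get classes in $\ZZ[\LL]$, except from the part of $M_3$ where $U(\xi)\ne0$.

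Let $\mathcal Z$ be the variety of pairs $(U,V)$ with $\deg U=3$ and $U(\xi)\ne0$. The polynomials $(x-\xi)\lambda$ form a hyperplane in $K[x]/U$, so \eqref{eq:mumford} is one linear condition on $\beta\ne0$. Consider the two affine planes
\[
\{Q=1+(x-\xi)\lambda\}\quad\text{and}\quad\{\Pi=P_0+(x-\xi)\lambda\}.
\]
Let $\mathcal Z_1\subset\mathcal Z$ be the locus where $V^{-1}\equiv Q$ for some $Q$, and let $\mathcal Z_2$ be the locus where $V\equiv\Pi$ for some $\Pi$. Put $\mathcal Z_{12}=\mathcal Z_1\cap\mathcal Z_2$. Counting the solutions $\beta$, the remaining part of $M_3$ has class
\[
[\mathcal Z]-[\mathcal Z_1]-[\mathcal Z_2]+\LL[\mathcal Z_{12}].
\]
Each of $\mathcal Z_1$ and $\mathcal Z_2$ is the complement in $\Aff^2\times\Sym^3(\Aff^1\smallsetminus\{0,\xi\})$ of the locus where $U$ shares a zero with $Q$, respectively $\Pi$. Choosing that zero first shows that this locus is a rational fourfold. By \S\ref{ss:vol}, we conclude that $e^{4,2}(\cJ)=e^{3,1}(\mathcal Z_{12})$.

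\smallskip
\emph{Step 2: the residual divisor.} Put $N=x(\Pi Q-1)/(x-\xi)$. This is a polynomial of degree $3+\deg Q$, with constant term $-\tau Q(0)/\xi$. The variety $\mathcal Z_{12}$ consists of the triples $(\Pi,Q,U)$ with $U\mid N$ and $U(0)U(\xi)\ne0$.

Over the two lines $\{\deg Q\le1\}$ and $\{Q(0)=0\}$ it has dimension at most $3$. For general $Q$ on these lines, $U$ is determined by the remaining zero $r$ of the quartic $N$, respectively $N/x$. The condition $\Pi(r)Q(r)=1$ is linear in $\Pi$. So the three-dimensional components are rational, and they do not contribute to $e^{3,1}$.

Away from these lines, let $O$ be the variety of all triples with $U\mid N$. The quotient $N/U$ is a multiple of a monic quadratic $U'$ prime to $xQ$. Conversely, for such $Q$ and $U'$ there is a unique $\Pi$ with $\Pi Q\equiv1$ modulo $(x-\xi)U'$. So $O$ is the complement in $\Aff^4$ of a union of rational hypersurfaces, and $e^{3,1}(O)=0$. Therefore
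\[
e^{3,1}(\mathcal Z_{12})=-e^{3,1}(Y),\qquad\text{where } Y=\{U(\xi)=0\}\subset O .
\]

\smallskip
\emph{Step 3: the singular curves.} On $Y$ write $U=(x-\xi)U_2$, so that $(x-\xi)^2U_2$ divides $\Pi Q-1$. The locus where $U_2(\xi)=0$ has dimension at most $2$. Put $P=\Pi+Q$ and $\beta=1$. This defines a curve over $T$ with $P'(\xi)=0$. Since $\Pi^2-P\Pi+1=1-\Pi Q$, the pair $(U_2,\Pi\bmod U_2)$ is a subscheme of length $2$ of this curve.

Conversely, take a curve singular at $(\xi,1)$ and a subscheme $(U_2,V)$ of length $2$ with $U_2(\xi)\ne0$. There is a unique $\Pi\equiv V$ modulo $U_2$. With $Q=P-\Pi$, the function
\[
1-\Pi Q=(\Pi-1)^2-(P-2)\Pi
\]
is divisible by $(x-\xi)^2U_2$. So up to subsets of dimension at most $2$, the variety $Y$ is the relative $\Hilb^2$ of the family $C_{GH}$. By Lemma~\ref{lem:RR}, that Hilbert scheme has class $[\cJ']+\LL^2$.
\end{proof}

\subsection{The family of genus 2}

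\begin{prop}\label{prop:K3}
We have $e^{3,1}(\cJ')=-1$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:factor} to $D=GH$ and set $q=1$. The polynomials $G$ and $H$ are coprime. The top and bottom coefficients of $D$ are the squares $1$ and $(\xi\sigma)^2$, which supplies the sections needed in Lemma~\ref{lem:RR}. Note that $|\tau|<|\sigma|<1$.

\smallskip
\emph{Case 1: $|b|>1$.} On the circle $|x|=1$ we have $k=4$ and $\kappa\sim b^2$. The factor $G$ has one simple zero on each side. So this part of $\cJ'$ has volume $0$.

\smallskip
\emph{Case 2: $|b|<1$.} The zeros of $G$ satisfy $|\sigma|<|x|<1$. The factor $H$ has one zero with $|x|=|\tau|$ and three with $|x|=1$. We cut along a circle just inside $|x|=1$, and along a circle with $|\tau|<|x|<|\sigma|$. In both cuts $k$ is odd. The innermost curve has genus $0$, and the middle curve is $C_{xG}$. The outer curve has the same smooth reduction $E_0\colon y^2=x(x^3+4)$ for all $b$, so by Hensel's lemma it is semialgebraically a constant family. Hence this part of $\cJ'$ has volume $[E_0]$ times the volume of the total space of $C_{xG}$ over $|b|<1$.

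Away from $x=0,\infty$, that total space is
\[
\{(x,\eta,b):\ b=\eta^2-x-\sigma/x,\ |b|<1\}.
\]
Where $|\sigma|<|x|<1$, it is the product of this annulus with the disc $|\eta|<1$. Where $|x|\ge1$, it projects bijectively onto $\{|\eta|\ge1,\ |b|<1\}$, and the same holds where $|x|\le|\sigma|$. So its volume lies in $\ZZ[\LL]$, and this case contributes nothing to $e^{3,1}$.

\smallskip
\emph{Case 3: $|b|=1$.} On a circle with $|\sigma|<|x|<1$ we have $k=2$ and $\kappa\sim4b$. The inner curve has genus $0$. The outer curves have genus one. By Hensel's lemma they form a family over an \'etale neighborhood of the special fiber of $\mathbb G_{m,R}$, with reduction
\[
\mathcal E\colon\quad y^2=(x+b)(x^3+bx^2+4),\qquad b\in\Gm .
\]
The surface $\mathcal E$ is smooth, since the two factors define disjoint smooth curves. Let $\widetilde{\mathcal E}$ be its base change by $\sqrt b$. We have $(1-\chi)(1-\chi\LL)=(1+\LL)(1-\chi)$. So by (V2), this part of $\cJ'$ has volume
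\[
(1+\LL)\bigl(2[\mathcal E]-[\widetilde{\mathcal E}]\bigr).
\]
Its $e^{3,1}$ is $2p_g(\mathcal E)-p_g(\widetilde{\mathcal E})$, where $p_g$ is the geometric genus.

Put $w=x+b$. Then $\mathcal E$ is $y^2=w(x^2w+4)$, which is rational, as one sees by setting $y=w\eta$ and solving for $w$. The surface $\widetilde{\mathcal E}$ is a biquadratic cover of the $(x,w)$-plane, so its geometric genus is the sum of those of the three intermediate double covers. Two of these are rational, namely $\mathcal E$ and the cover $\sqrt{w-x}$. The third is $y^2=(w-x)w(x^2w+4)$. The substitution $w=rx$ brings it to the minimal Weierstrass form
\[
Y^2=X^3+4r^5(r-1)^3 .
\]
This is an elliptic K3 surface, with fibers of types $II^*$, $I_0^*$ and $IV^*$ at $r=0,1,\infty$. Hence $p_g(\widetilde{\mathcal E})=1$, and this case contributes $-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Choose $S$ as in Lemma~\ref{lem:move}. By that lemma and Propositions~\ref{prop:local}, \ref{prop:algebraic} and~\ref{prop:K3},
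\[
e^{4,2}(\bN_3(\Gamma))+e^{4,2}(\bN_3(\Gamma'))=e^{4,2}(\cJ)=-e^{3,1}(\cJ')=1 .
\]
The curve $\Gamma'$ is tame, so the second term on the left vanishes by Theorem~\ref{thm:tame}. \qed

\end{document}
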